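\documentclass[11pt]{article}
\usepackage[margin=2.1cm]{geometry}
\usepackage{amsmath,amssymb,longtable}
\allowdisplaybreaks
\newcommand{\e}{\epsilon}
\newcommand{\z}{\zeta}
\newcommand{\ka}{\kappa}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cG}{{\cal G}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cO}{{\cal O}}
\newcommand{\Tr}{{\rm Tr}\,}

\begin{document}

\begin{center}
{\bf THREE-LOOP TOP-YUKAWA CORRECTIONS TO THE MASSES OF THE\\
NEUTRAL CP-EVEN HIGGS BOSONS IN THE MSSM WITH HEAVY STOPS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The three-loop $\cO(\alpha_t^3)$ contribution of heavy scalar top and
bottom quarks to the quartic Higgs coupling, and hence to the CP-even
Higgs masses of the MSSM, is derived in closed form. The result contains
all colour structures and the full dependence on the stop mixing. It holds
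for a common soft stop mass $M_S$ and $|\mu|\ll M_S$, with either
$M_A\ll M_S$ or large $\tan\beta$. It fixes the non-logarithmic term
missing at this order from existing predictions. Its effect on the mass of
the lightest Higgs boson is briefly estimated.
\end{abstract}

In the Minimal Supersymmetric Standard Model (MSSM) the mass $m_h$ of the
lightest Higgs boson is calculable. It has been measured at the per-mille
level, so the constraint it places on the superpartners is limited by the
accuracy of the prediction~\cite{review}. The large one-loop
corrections~\cite{oneloop} are considerably reduced at
$\cO(\alpha_t\alpha_s)$, as Heinemeyer, Hollik and Weiglein showed for
arbitrary stop mixing~\cite{HHW}. The two-loop Yukawa terms of
$\cO(\alpha_t^2)$ are known at fixed order~\cite{at2} and as threshold
corrections to the quartic coupling~\cite{at2eft}. At three loops the QCD
terms of $\cO(\alpha_t\alpha_s^2)$ have been computed~\cite{atas2} and
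combined with a resummation of logarithms~\cite{n3ll}. Of the three-loop
Yukawa terms one knows the logarithms~\cite{logs} and the mixing terms that
arise when lower orders are re-expressed through Standard Model (SM)
couplings~\cite{xt}. Martin has given the three-loop effective potential of
a general softly broken theory in terms of basis integrals~\cite{martin}.
To our knowledge, no three-loop Yukawa correction to $m_h$ has been
extracted from it.

Here we calculate the complete $\cO(\alpha_t^3)$ threshold correction for
arbitrary stop mixing, in the limit stated in the abstract. The result is
eq.~(\ref{main}). The two-loop Yukawa threshold of the top Yukawa coupling,
eq.~(\ref{yuk}), is obtained along the way. The mixed terms of
$\cO(\alpha_t^2\alpha_s)$ are not treated.

Only the doublet $H_2$, with neutral component
$v_2+(\phi_2+i\chi_2)/\sqrt2$, has a top Yukawa coupling $h_t$. We set the
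gauge couplings, the other Yukawa couplings and $\mu/M_S$ to zero. Then
$H_1$ does not interact, and the mixing parameter is $X_t=A_t\equiv A$,
whose phase can be rotated away. Integrating out the squarks generates a
term $\lambda|H_2|^4$ in the potential. At fixed $M_A$ the CP-even mass
matrix of the effective theory becomes, in the $\phi_1$--$\phi_2$ basis,
\begin{equation}
{\cal M}^2={\cal M}^2_{\rm tree}+
\begin{pmatrix}0&0\\0&4\lambda v_2^2\end{pmatrix}.
\label{mass}
\end{equation}
This holds for any $\tan\beta$ if $M_A\ll M_S$, and for any $M_A$ if
$\tan\beta\to\infty$. The loops still to be added involve light particles
only. If the effective theory is the SM, they are known at the order
considered~\cite{CZ,MR}.

Let $y_t$ be the Yukawa coupling of the effective theory and $N$ the number
of colours. All running parameters are taken at the scale $M_S$, where
$m_L^2=m_R^2=M_S^2$. We put $M_S=1$ and write
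\begin{equation}
(h,g,\ell)=\frac{(h_t^2,y_t^2,\lambda)}{16\pi^2},\qquad
w=\frac{|X_t|^2}{M_S^2},\qquad
\ell=N\left(h^2\Lambda_1+h^3\Lambda_2+h^4\Lambda_3\right).
\end{equation}
We work in $4-2\e$ Euclidean dimensions with minimal subtraction and the
measure $d^{4-2\e}k/[\pi^{2-\e}\Gamma(1+\e)]$. There are no vector fields,
so the $\overline{\rm DR}$ and $\overline{\rm MS}$ schemes coincide. No
fermion trace has four independent momenta, so $\gamma_5$ causes no
ambiguity. We set $n=1-2\e$. Laurent series are written as lists ending
with the $\e^0$ term, and an entry after a semicolon multiplies $\e$. For
example, $(a,b,c;d)=a/\e^2+b/\e+c+d\e$.

We match the bare theories, as is done for heavy quarks in QCD~\cite{CKS}.
The integrands are expanded in the external momenta and in $x=m^2$, where
$m=h_tH_2^0$ is the background top mass. All loops of the effective theory
are then scaleless. Write the $x^2$ term of the MSSM potential as
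$N(c_1+h_0c_2+h_0^2c_3)x^2/(16\pi^2)$, where the index $0$ marks bare
quantities. Let $Z_{H,L,R}$ be the coefficients of the Higgs and quark
kinetic terms and $\Gamma_y$ that of the Yukawa vertex. Then
\begin{gather}
\ell_0=\frac{Nh_0^2(c_1+h_0c_2+h_0^2c_3)}{Z_H^2},\qquad
g_0=\frac{h_0\,\eta}{Z_H},\label{bare}\\
Z_H=1+z_1h_0+z_2h_0^2,\qquad
\eta=\frac{\Gamma_y^2}{Z_LZ_R}=1+\eta_1h_0+\eta_2h_0^2 .\nonumber
\end{gather}
Since $\ell=\cO(h^2)$, the required $\beta$ functions of the effective
theory are~\cite{CZ}
\begin{align}
\frac{dg}{d\ln Q^2}&=(N+\tfrac32)g^2+(\tfrac32-\tfrac92N)g^3,\nonumber\\
\frac{d\ell}{d\ln Q^2}&=-Ng^2+2N\ell g+5Ng^3+12\ell^2-\tfrac N2\ell g^2
+N\left(\tfrac{13}2-12\z_3-\tfrac{195}8N\right)g^4.\label{beta}
\end{align}
Integrating them in $4-2\e$ dimensions gives
\begin{align}
\ell={}&\ell_0\Big[1-\frac{2Ng_0}\e
+\Big(\frac{6N^2-21N}{2\e^2}+\frac N{4\e}\Big)g_0^2\Big]
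-\frac{12\ell_0^2}\e+\frac{Ng_0^2}\e
-N\Big(\frac{4N+3}{2\e^2}+\frac5{2\e}\Big)g_0^3\nonumber\\
&+N\left(3N^2+N+\tfrac94,\ \tfrac{25}3N+7,\
\tfrac{65}8N-\tfrac{13}6+4\z_3,\ 0\right)g_0^4 .\label{eft}
\end{align}
The MSSM counterterms follow in the same way from the two-loop equations of
Ref.~\cite{MV}:
\begin{gather}
\ln\frac{h_0}h=\frac{\beta_1h}\e
+\Big(\frac{\beta_1^2}{\e^2}+\frac{\beta_2}\e\Big)\frac{h^2}2,\qquad
\frac{A_0}A=1+\frac{\beta_1h}\e
+\Big(\frac{\beta_1^2}{\e^2}+\frac{\beta_2}\e\Big)h^2,\nonumber\\
m_{i,0}^2=1+\gamma_i(2+m_H^2+w)\frac h\e
+2(1+w)\Big(\frac{\gamma_i\beta_1}{\e^2}+\frac{\gamma_i'}\e\Big)h^2 .
\label{ct}
\end{gather}
Here $\beta_1=N+3$, $\beta_2=-6N-4$, $\gamma_L=1$, $\gamma_R=2$,
$\gamma_L'=-N-2$ and $\gamma_R'=-2N-2$. The doublet stays light if its bare
mass cancels its self-energy at zero momentum. For the renormalized mass
this means $m_H^2=2Nh/(1-\e)$.

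For the diagrams we keep the auxiliary fields of $H_2$. Let $S$ and $H^+$
be the Higgs fluctuations, with a factor $h_t$ absorbed, and put
${\cal F}=AS+F_S$ and ${\cal F}^+=AH^++F_{H^+}$. Apart from the soft
masses, the squark potential is
\begin{equation}
\left(|m+S|^2+|H^+|^2\right)|\tilde t_R|^2
+|(m+S)\tilde t_L+H^+\tilde b_L|^2
+\left[(mA+{\cal F})\tilde t_R^*\tilde t_L
+{\cal F}^+\tilde t_R^*\tilde b_L+{\rm h.c.}\right].
\label{pot}
\end{equation}
With $s=p^2$, the $S\bar S$, ${\cal F}\bar S$ and ${\cal F}\bar{\cal F}$
propagators are $1/s$, $A/s$ and $w/s-1$, in units of $h_t^2$. The
higgsinos are massless and the top quark has $\Delta=1/(s+x)$. The squark
propagator $\cG$ equals $D=1/(s+1)$ for $\tilde b_L$. For the stops it is
$P+R\tau_1$, with the Pauli matrix $\tau_1$ and
\begin{equation}
P=D+x(wD^3-D^2)+x^2(D^3-3wD^4+w^2D^5),\qquad
R=mA\left(-D^2+x(2D^3-wD^4)\right).
\label{PR}
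\end{equation}
We write $f*f'$ for the one-loop convolution and define
\begin{gather*}
[f]=\int f,\qquad \av f=f*\frac1s,\qquad
\{f,f'\}=\int_k\frac{k\cdot p}s\,f(k-p)f'(k),\\
t_a=[D^a],\quad F_{ab}=D^a*D^b,\quad B_a=\av{D^a},\quad
\dot B_a=D^a*s^{-2},\quad C_a=\{D^a,1/s\},\\
G=\av{1/s}=\frac{\Gamma(1-\e)^2}{\e\,\Gamma(2-2\e)}\,s^{-\e}.
\end{gather*}
After expansion of the integrands in $x$, the quark loops are
$\varphi\equiv(s+x)\av\Delta=sG(1+x/s)^{2-2\e}$ and
$\Delta*\Delta=G(1+4x/s)^{1/2-\e}$. The one-loop squark self-energy is
$-h_0\Sigma$, with
\begin{align}
\Sigma_{bb}&=(w+x)\av P+2mA\av R-[P]-\varphi
\equiv\sigma+x\alpha_1+x^2\alpha_2,\nonumber\\
\Sigma_{LL}&=\Sigma_{bb}+x\av P+xB_1,\qquad
\Sigma_{RR}=\Sigma_{bb}+x\av P+\sigma,\nonumber\\
\Sigma_{LR}&=2x\av R+mA(2\av P+B_1),\nonumber\\
\sigma&=wB_1-t_1-sG,\label{Sig}\\
\alpha_1&=B_1-3wB_2+w^2B_3+t_2-wt_3-2(1-\e)G,\nonumber\\
\alpha_2&=-B_2+6wB_3-5w^2B_4+w^3B_5-t_3+3wt_4-w^2t_5-(1-\e)nG/s .\nonumber
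\end{align}

The lower orders are needed for unequal masses, because eq.~(\ref{ct})
splits $m_{L,0}$ from $m_{R,0}$. With $D_i=1/(s+m_i^2)$, the one-loop terms
are
\begin{gather}
c_1=\int\left(-\tfrac12(D_L^2+D_R^2)+wD_LD_R(D_L+D_R)
-\tfrac12w^2D_L^2D_R^2\right),\nonumber\\
z_1=-Nw\,\partial_s(D_L*D_R)\big|_{s=0},\qquad
\eta_1=-\frac{m_R^{-2\e}+2m_L^{-2\e}}{\e(2-\e)} .
\end{gather}
For equal masses $z_1=Nw/6$ and $c_1=\hat c-1/\e$, where
$\hat c=w-(1+\e)w^2/12$.

The coefficient $c_2$ is the $x^2$ term of $N[R]^2-\int\Tr\cG\Sigma$, in
which the purely scalar terms of $\Sigma$ carry a symmetry factor $1/2$.
The derivative of its $N^0$ part with respect to $m_R^2$ is the $x^2$ term
of $\int(\cG\Sigma\cG)_{RR}$. All two-loop integrals are products of
$\Gamma$ functions, given by eqs.~(\ref{par}) and (\ref{gam}) below. We
find
\begin{align}
c_2={}&(\tfrac92,1,1+2\z_2;1-2\z_3)-w(\tfrac{21}2,4;10+2\z_2)
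+w^2(\tfrac52,\tfrac{43}8;\tfrac92+\tfrac12\z_2)\nonumber\\
&-w^3(\tfrac14,\tfrac58;\tfrac{19}{24})
-\frac N\e\Big(2w-\frac{1+\e}3w^2\Big),\\
\frac{\partial c_2}{\partial m_R^2}\Big|_{N^0}={}&-(\tfrac72,0;2\z_2)
+w(\tfrac{31}6,\tfrac{35}3;8+\tfrac43\z_2)
-w^2(\tfrac{157}{60},\tfrac{63}8;\tfrac{697}{72}+\tfrac8{15}\z_2)
+w^3(\tfrac25,\tfrac{293}{240};\tfrac{437}{240}).\nonumber
\end{align}
The other derivatives follow from dimensional analysis, since the $N^1$
part is symmetric in $m_L$ and $m_R$.

The two-loop kinetic terms come from self-energy insertions in the one-loop
graphs. For $Z_H$ there are also graphs with the quartic vertices of
eq.~(\ref{pot}), and the exchange of $F_S$. The Yukawa vertex is first
corrected by the two-loop graphs with crossed lines, so that
$\Gamma_y=1+\gamma h_0^2$. Explicitly,
\begin{align}
z_2&=\frac N{2-\e}\int\Big(\big((6wD-3)B_1-3wD^2\sigma\big)(\e D^2-2D^3)
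-6(1-\e)\frac{C_1}{s^2}\Big)-\frac{N^2w}{3\e}\nonumber\\
&=N(\tfrac34,\tfrac38,\tfrac32\z_2-\tfrac9{16})-Nw(1,\tfrac18)
+Nw^2(\tfrac14,\tfrac5{12})-\frac{N^2w}{3\e},\nonumber\\
\eta_2&=2\gamma-\frac{4\rho_1+3N\rho_2}{2-\e}+\frac7{\e^2(2-\e)^2},
\nonumber\\
\rho_1&=\int\left((1-\e)D^2\sigma/s-C_1/s^2\right)
=(-\tfrac14,1,1-\tfrac12\z_2;1+\tfrac12\z_3)+w(1,2-\z_2;4-2\z_2+\z_3),
\nonumber\\
\rho_2&=\int\left((1-\e)wF_{11}/s^3-2D^2C_1\right)
=w(\tfrac16,-\tfrac49;\tfrac{26}{27})
-(\tfrac12,\tfrac12,\tfrac32-\z_2;\tfrac92-3\z_2+\z_3),\nonumber\\
\gamma&=\int D\left(2(B_2-C_2)-4w(B_3-C_3)+B_1-C_1-\tfrac12G\right)
\nonumber\\
&=(\tfrac12,1-\z_2;\tfrac32-\z_2+\z_3)+w(2-2\z_2;2\z_3-2).
\label{twoloop}
\end{align}

We now turn to the three-loop vacuum diagrams. If all auxiliary fields are
kept, every vertex is cubic, with one Higgs leg and two coloured legs. A
connected graph is then a ladder, a tetrahedron, or a graph that falls
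apart when one line is cut. In the last case that line can only be $F_S$.
A ladder is the square of a one-loop self-energy. In a tetrahedron the
coloured lines form one loop with two crossed Higgs or higgsino lines, and
charge conservation makes both of these neutral. Eliminating the auxiliary
squark fields separates off the graphs with quartic Higgs--squark vertices.
Hence $c_3$ is the $x^2$ coefficient of the sum of the nine functions $v_i$
below.

The $F_S$ tadpoles and the squark, quark, higgsino and Higgs ladders give
\begin{align}
v_F&=N[R]\int\Tr(\cG\tau_1\cG\Sigma)-N^2[R]^2[P^2+R^2],\qquad
v_{\tilde q}=-\tfrac12\int\Tr(\cG\Sigma)^2,\nonumber\\
v_q&=\int\left(s^2\Delta^2(e_L+e_R)^2-2s\Delta e_Le_R+e_L^2\right),
\nonumber\\
v_\psi&=N\int\left(4\{P,\Delta\}^2+(\{P,1/s\}+\{D,\Delta\})^2
-4x(R*\Delta)^2/s\right),\label{lad}\\
v_H&=-\frac N2\sum_{i={\rm n,a,c}}\int\left((\Pi^i_0)^2-2(\Pi^i_1)^2/s
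+(\Pi^i_2)^2/s^2\right).\nonumber
\end{align}
The quark self-energies are $e_L=\{P,1/s\}+\{1/s,\Delta\}$ and
$e_R=e_L+e_L|_{m=0}$. The labels n, a and c denote the $S\bar S$, $SS$ and
charged Higgs self-energies. The lower index of $\Pi$ counts the legs that
are not auxiliary:
\begin{align*}
\Pi_0^{\rm n}&=P*P,\qquad \Pi_0^{\rm a}=R*R,\qquad \Pi_0^{\rm c}=P*D,\\
\Pi_1^{\rm n,a}&=A\Pi_0^{\rm n,a}+2m\,P*R,\qquad
\Pi_1^{\rm c}=A\Pi_0^{\rm c}+m\,R*D,\\
\Pi_2^{\rm n}&=(w+2x)P*P+4mA\,P*R+2x\,R*R-2[P]-(s+2x)\Delta*\Delta
+2t_1-wt_2,\\
\Pi_2^{\rm a}&=(w+2x)R*R+4mA\,P*R+2x\,P*P-2x\,\Delta*\Delta,\\
\Pi_2^{\rm c}&=(w+x)P*D+2mA\,R*D-[P+D]-\varphi+2t_1-wt_2 .
\end{align*}
The terms $2t_1-wt_2$ come from the bare Higgs mass. The graphs with one or
two quartic vertices give
\begin{align}
v_4=\int\Big(&\big((w+x)P+2mAR\big)
\big(2\av P^2+2\av R^2+2\av PB_1+B_1^2\big)
+2xP\big(\av P^2+\av R^2\big)\nonumber\\
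&+(xR+mAP)\av R\big(8\av P+2B_1\big)+D\big(A\av P+m\av R\big)^2\nonumber\\
&-\tfrac32\av P^2-\av R^2-\av PB_1-\tfrac12B_1^2\Big).
\end{align}
A tetrahedron contains no fermion loop, a fermion triangle, or a fermion
box:
\begin{align}
v_T&=-\int\Tr\big({\cal V}_1\cG\,{\cal V}_2\cG\,{\cal V}_1^T\cG\,
{\cal V}_2^T\cG\big),\nonumber\\
v_\triangle&=-8\int\frac{k\cdot q'\,\Delta(q)\Delta(q')}{k^2\,u}
\left(mAPR'+x(PP'+RR')\right),\label{tet}\\
v_\square&=\int\frac{\Delta(k_2)\Delta(k_4)}{k_1^2k_3^2}
\left(RR'(k_1^2k_3^2+k_2^2k_4^2-ss')-xPP'(k_2^2+k_4^2-s-s')\right).
\nonumber
\end{align}
In $v_T$, a Higgs line of momentum $k$ supplies
${\cal V}\otimes{\cal V}^T=(AE+m)\otimes(AE+m)^T/k^2-E\otimes E^T$, where
$E$ is the matrix of $\tilde t_R^*\tilde t_L$. In the other two, the
squarks have momenta $p$ and $p'$, primes refer to $p'$, and $u=(p-p')^2$.
The fermion momenta obey $q=k+p$, $q'=k+p'$, $p=k_1-k_2=k_4-k_3$ and
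$p'=k_2-k_3$. Chirality ties $R'$ to the factor $k\cdot q'$ in
$v_\triangle$, so $PR'$ may not be symmetrized on its own.

The integrals are evaluated with three tools. The first is the parametric
form of the one-loop functions. With $\bar z=1-z$ and
$N_{ab}=\Gamma(a+b-2+\e)/[\Gamma(a)\Gamma(b)\Gamma(1+\e)]$,
\begin{align}
F_{ab}&=N_{ab}\int_0^1\!dz\,
\frac{z^{a-1}\bar z^{b-1}}{(1+z\bar zs)^{a+b-2+\e}},\qquad
D^a*s^{-b}=N_{ab}\int_0^1\!dz\,
\frac{z^{1-b-\e}\bar z^{b-1}}{(1+\bar zs)^{a+b-2+\e}},\label{par}\\
\int\frac{F_{ab}}{s^c}&=
\frac{\Gamma(2-\e-c)\Gamma(a+c-2+\e)\Gamma(b+c-2+\e)\Gamma(a+b+c-4+2\e)}
{\Gamma(a)\Gamma(b)\Gamma(2-\e)\Gamma(a+b+2c-4+2\e)\Gamma(1+\e)^2}.
\label{gam}
\end{align}
The function $\{D^a,s^{-b}\}$ has one more factor $z$ than $D^a*s^{-b}$.
Any one of these functions, or $D^a$, times powers of $s$ and $G$ therefore
integrates to $\Gamma$ functions. With $\theta=s\partial_s$,
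eq.~(\ref{par}) also implies
\begin{gather}
(\theta+\e)F_{11}=2F_{12}=\frac2s\Big(\frac1\e-(2\theta+1)F_{11}\Big),
\qquad
(\theta+\e)B_1=B_2=D\Big(\frac1\e-nB_1\Big),\label{ode}\\
(\theta+\e)C_1=C_2=D\Big(\frac1\e-2(1-\e)C_1\Big),\quad
2sC_1=t_1+\frac{B_1}D,\quad
\dot B_1=B_2-D\Big(2B_2+\frac1\e\Big).\nonumber
\end{gather}

The second tool is scaling. Let $I$ have mass dimension $-2\delta$ and
massive lines with powers $a_i$. Differentiation with respect to the mass
gives
\begin{equation}
\sum_ia_i\,I(a_i+1)=\delta\,I .\label{scal}
\end{equation}

The third tool reduces the last integration of a ladder to four dimensions.
Poles of the one-loop factors are split off first, since they multiply
two-loop integrals. The remainder $f$ is finite at $\e=0$. Define $L$ by
$G=(1/\e-L)/n$, so that $L\to\ln s$ for $\e\to0$. The coefficients
$f_\infty$ and $f_0$ of $s^{-2}$ in $f$ at large and small $s$ are
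polynomials in $L$ of degree at most two. Split the integral at $s=1$ and
integrate these terms exactly. Up to $\cO(\e)$ this gives
\begin{equation}
\int f={\rm FP}\!\int_0^\infty\!ds\,s\,f\big|_{\e=0}
+{\cal E}(f_\infty)-{\cal E}(f_0),\qquad
{\cal E}(L^r)=\frac1{(r+1)(1-\e)\e^{r+1}}+\frac{2\z_3}3\delta_{r2}.
\label{FP}
\end{equation}
Here ${\cal E}$ is linear, and FP means that powers and logarithms of the
cutoffs are dropped.

For the integrals $W_k(ab|cd)=\int F_{ab}F_{cd}/s^k$, put
$s=2\cosh\vartheta-2$, $J=\vartheta/\sinh\vartheta$, $j_+=(J+1)/(s+4)$ and
$j_-=(J-1)/s$. At $\e=0$,
\begin{gather*}
F_{11}-1/\e=2-\tfrac12(s+4)J,\quad F_{12}=\tfrac12J,\quad
F_{22}=-\partial_sJ=\tfrac12(j_++j_-),\quad F_{13}=\tfrac14(j_+-j_-),\\
F_{23}=-\tfrac12\partial_sj_+,\quad F_{33}=-\partial_sF_{23},\quad
3F_{14}=F_{13}+F_{23},\quad 6F_{15}=3F_{14}+F_{33}.
\end{gather*}
Partial fractions and integration by parts reduce the finite parts to
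elementary terms, $\int ds\,J^2=7\z_3\equiv\ka$ and
${\rm FP}\int ds\,(s+2)J^2=2\z_3$. The values are listed in
Table~\ref{tabW}.

\begin{table}[ht]
\centering\small\renewcommand{\arraystretch}{1.25}
$\begin{array}{c|c|c|c}
ab|cd&k=0&k=1&k=2\\\hline
11|11&&(-\frac23,-4,-\frac{50}3,\frac83\ka-60)
&(-\frac23,\frac23,-\frac{10}3,\frac{10}3+\frac23\ka)\\
12|11&&(\frac16,\frac12,\frac76,\frac52-\frac23\ka)&-1\ ^*\\
13|11&(-\frac56,-\frac52,\frac\ka2-\frac{35}6)
&(\frac14,\frac14,\frac74-\frac\ka8)&\frac\ka{32}-\frac7{16}\ ^*\\
22|11&&(1,-\frac\ka4)&\frac\ka{16}-\frac58\ ^*\\
14|11&(-\frac14,-\frac{13}{12},\frac\ka8-\frac{11}4)
&(\frac1{12},\frac14,\frac{17}{24}-\frac\ka{16})
&\frac{3\ka}{128}-\frac{17}{64}\ ^*\\
23|11&&(\frac14,\frac58-\frac\ka{16})&\frac{5\ka}{128}-\frac{23}{64}\ ^*\\
15|11&(-\frac18,-\frac7{12},\frac{7\ka}{128}-\frac{105}{64})
&(\frac1{24},\frac{23}{144},\frac{1579}{3456}-\frac{9\ka}{256})
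&\frac{17\ka}{1024}-\frac{2431}{13824}\ ^*\\
24|11&(\frac1{12},\frac16,\frac3{16}-\frac\ka{32})
&(\frac19,\frac{89}{216}-\frac\ka{32})&\\
33|11&&(\frac1{12},\frac{211}{576}-\frac{3\ka}{128})
&\frac{15\ka}{512}-\frac{595}{2304}\ ^*\\
12|12&(\frac13,\frac13,\frac13,\frac13-\frac\ka3)&\frac\ka4
&(-\frac14,\frac12-\frac\ka{16})\\
13|12&(\frac14,\frac14,\frac14-\frac\ka8)&\frac\ka{16}-\frac18
&(-\frac1{12},\frac{41}{576}-\frac{3\ka}{128})\\
22|12&\frac\ka4&\frac14&(-\frac1{12},-\frac5{288}-\frac\ka{64})\\
13|13&(\frac14,\frac5{32}-\frac{3\ka}{64})&\frac{3\ka}{128}-\frac7{64}
&(-\frac1{36},\frac1{256}-\frac{5\ka}{512})\\
13|22&\frac1{16}+\frac\ka{32}&\frac1{16}&\\
22|22&\frac\ka{16}-\frac38&\frac5{16}-\frac\ka{32}
&(-\frac1{36},\frac\ka{128}-\frac{89}{576})\\
14|12&&\frac{3\ka}{128}-\frac7{192}&\\
23|12&&\frac\ka{128}+\frac1{64}&\\
24|12&&\frac\ka{256}+\frac7{1152}&\\
33|12&&\frac{3\ka}{512}-\frac{13}{768}&
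\end{array}$
\caption{The integrals $W_k(ab|cd)$, with $\ka=7\z_3$. $W_0$ is symmetric
in all four indices. In the starred entries $F_{11}$ is replaced by
$F_{11}-1/\e$.}
\label{tabW}
\end{table}

The other ladders involve $Y_{abc}=\int B_aB_bD^c$,
$\Phi_{ac}=\int GB_aD^c$ and $K_k(a,b)=\int C_aC_b/s^k$. One has
$Y_{ab0}=\int GF_{ab}$, and eq.~(\ref{ode}) gives
\begin{equation}
nY_{1bc}=\frac1\e\int\frac{F_{bc}}s-Y_{2,b,c-1},\qquad
n\Phi_{1c}=\frac1\e\int GD^c-\Phi_{2,c-1}.
\label{rec}
\end{equation}
The remaining $Y_{abc}$ converge. They are elementary, because at $\e=0$
one has $B_2=\ln(1+s)/s$ and $B_a=(D+\dots+D^{a-2})/[(a-1)(a-2)]$ for
$a\ge3$. Equations (\ref{ode}) and (\ref{FP}) yield
\begin{align}
\Phi_{21}&=(\tfrac16,\tfrac12,\tfrac76,\tfrac52+\tfrac13\z_3),\qquad
\textstyle\int B_2^2/s=2\z_2,\qquad
\int B_2C_3=(\tfrac14,\tfrac14,\tfrac14-\tfrac12\z_2),\nonumber\\
\textstyle\int B_1B_2/s&=(\tfrac16,\tfrac12,\tfrac76+\z_2,
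\tfrac52+\z_2-\tfrac{11}3\z_3),\nonumber\\
\textstyle\int B_1^2/s^2&=-(\tfrac23,\tfrac43,\tfrac73+2\z_2,
\tfrac{25}6+3\z_2-\tfrac{14}3\z_3),\nonumber\\
\textstyle\int C_1\dot B_2&=-(\tfrac1{12},\tfrac1{12},
\tfrac7{12}-\tfrac12\z_2,\tfrac{25}{12}-\tfrac52\z_2+\tfrac{19}6\z_3),
\nonumber\\
\textstyle\int C_1B_3&=-(\tfrac7{24},\tfrac58,\tfrac{25}{24}+\tfrac14\z_2),
\qquad
\textstyle\int C_1B_4=-(\tfrac1{12},\tfrac7{24},
\tfrac{11}{24}+\tfrac16\z_2),\nonumber\\
K_0(2,2)&=(\tfrac13,0,-\tfrac13,-\tfrac56+\z_2+\tfrac83\z_3),\qquad
K_0(3,3)=(\tfrac14,\tfrac18-\tfrac14\z_2),\label{seeds}\\
K_0(3,1)&=-(\tfrac1{24},\tfrac13,\tfrac23+\tfrac14\z_2,
\tfrac{29}{24}+\tfrac14\z_2-\tfrac{11}{12}\z_3),\nonumber\\
K_1(2,1)&=(\tfrac1{12},\tfrac1{12},\tfrac14+\tfrac12\z_2,
\tfrac12-\tfrac13\z_2-\tfrac{11}6\z_3),\qquad
K_1(2,2)=\tfrac13+\tfrac23\z_2,\nonumber\\
K_2(1,1)&=-(\tfrac16,\tfrac1{12},\tfrac7{48}+\tfrac12\z_2,
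\tfrac{55}{192}-\tfrac1{24}\z_2-\tfrac76\z_3).\nonumber
\end{align}
Higher indices follow from eqs.~(\ref{scal}) and (\ref{rec}). Extra powers
of $s$ are removed with $sD=1-D$.

Three kinds of scalar tetrahedra occur. In $T_{abcd}$ four massive lines
with these powers form a loop. In $U_{ac}$ and $X_{ac}$ there are two
massive lines, adjacent and opposite respectively. From
Broadhurst~\cite{broad} we take
\begin{gather}
T_{1111}=(2\z_3,\,6\z_3-9\z_4+2{\cal B}),\qquad
U_{11}=(2\z_3,\,6\z_3-5\z_4),\qquad X_{11}=2\z_3/\e+\cO(1),\nonumber\\
{\cal B}=16\,{\rm Li}_4(\tfrac12)+\tfrac23\ln^42-4\z_2\ln^22
-\tfrac{13}2\z_4\simeq-1.7628 .\label{B4}
\end{gather}
The triangle rule of integration by parts~\cite{ibp} reads
\[
(2-2\e-a-d)T_{abcd}=a\left(W_1(a{+}1,d|bc)-T_{a+1,b-1,c,d}\right)
+d\left(W_1(a,d{+}1|bc)-T_{a,b,c-1,d+1}\right),
\]
with $T_{a0cd}=Y_{acd}$. Together with scaling it gives
\begin{gather*}
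T_{2111}=\tfrac32\z_3,\quad T_{2211}=\tfrac\ka8-\tfrac34,\quad
T_{2121}=\tfrac14,\quad T_{3211}=\tfrac{3\ka}{64}-\tfrac9{32},\quad
T_{2221}=\tfrac\ka{32}-\tfrac3{16},\\
T_{4111}=\tfrac{17}{64}(2-\z_3),\quad T_{3121}=\tfrac7{64}(2-\z_3),\quad
T_{4121}=\tfrac{289}{2304}-\tfrac{5\ka}{512},\quad
T_{2321}=\tfrac{9\ka}{512}-\tfrac{29}{256}.
\end{gather*}

Let $X'_{ac}$ be $X_{ac}$ with one massless line squared. Then
$X_{0c}=\int G^2D^c$ and $X'_{0c}=-n\int G^2D^c/s$. Integration by parts
gives
$X'_{ac}-X'_{a-1,c}=(a-1+\e)X_{ac}-aX_{a+1,c}-\int B_a\dot B_c/s$.
Combining this with scaling, we obtain
\begin{gather*}
X_{21}=3\z_3,\quad X_{31}=\z_2-\tfrac14\z_3,\quad
X_{22}=2X_{32}=\tfrac72\z_3-2\z_2,\\
X_{41}=\z_2-\tfrac34\z_3,\quad X_{42}=\tfrac13-\tfrac23\z_2+\tfrac78\z_3,\\
X'_{11}=(-2\z_2,3\z_3-8\z_2),\quad X'_{21}=(-\z_2,\tfrac32\z_3-7\z_2),\quad
X'_{22}=(-1,3-4\z_2-\tfrac72\z_3).
\end{gather*}

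For adjacent masses, $U_{0c}=\int GB_c/s$. If $U_{ac}$ converges, a
Gegenbauer expansion of the massless triangle gives
\[
U_{ac}=\int_0^\infty ds\,ds'\,D^aD'^c
\left(2\,{\rm Li}_2(t)+\ln t\ln(1-t)\right),\qquad t=\min(s/s',s'/s).
\]
Thus $U_{22}=1$. Scaling gives $U_{21}=3\z_3$, $U_{31}=(3\z_3-1)/2$,
$U_{32}=1/2$ and $U_{41}=\z_3-1/2$. Let $\cT=\int_k1/(k^2q^2q'^2)$, and let
$\cT_1$ and $\cT_2$ have the line $q$ or $q'$ squared. They are eliminated
by the identity
\[
us\,\cT_1=\e(u+s-s')\cT-n\left(G(u)+G(s)-G(s')\right)
\]
and its mirror image, which again follow from integration by parts.

We can now extract the $x^2$ terms. For the squark ladder,
eqs.~(\ref{PR}) and (\ref{Sig}) give
\begin{align}
\Tr(\cG\Sigma)^2\to{}&\sigma^2(15D^4-56wD^5+23w^2D^6)+8D^2\sigma\alpha_2
+(18wD^4-12D^3)\sigma\alpha_1+3D^2\alpha_1^2\nonumber\\
&+\sigma\big((134wD^4-16D^3-72w^2D^5)B_1+(48wD^3-6D^2)B_2
+(6wD^2-24w^2D^3)B_3\big)\nonumber\\
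&+B_1\big((6D^2-24wD^3)\alpha_1+(5D^2-72wD^3+54w^2D^4)B_1\nonumber\\
&\qquad\quad-48wD^2B_2+24w^2D^2B_3\big).
\end{align}
The terms of $v_{\tilde q}+v_4$ with two factors $B_a$ add up to
\begin{align}
BB={}&-4Y_{130}-\tfrac32Y_{220}-14Y_{112}-10Y_{121}\nonumber\\
&+w(12Y_{140}+7Y_{230}+94Y_{113}+87Y_{122}+42Y_{131}+18Y_{221})\nonumber\\
&-w^2(4Y_{150}+\tfrac32Y_{330}+2Y_{240}+\tfrac{271}2Y_{114}+94Y_{123}
+63Y_{132}+\tfrac{39}2Y_{222}+36Y_{141}+24Y_{231})\nonumber\\
&+w^3(69Y_{115}+27Y_{124}+36Y_{133}+2Y_{223}+20Y_{142}+9Y_{232}+8Y_{151}
+3Y_{331}+4Y_{241})\nonumber\\
&-w^4(\tfrac{23}2Y_{116}+9Y_{134}+4Y_{152}+\tfrac32Y_{332}).
\end{align}
We label the rest of $v_{\tilde q}$ by $\tilde q$. The fermion ladders give
\begin{align}
v_q\to{}&\int\left(8e_0e_2+3e_1^2-18e_0e_1/s+23e_0^2/s^2\right),\nonumber\\
v_\psi\to{}&N\int\Big(C_1(8C_3+4B_3+6\dot B_2)+5B_2^2
+w^2(12C_1C_5+5C_3^2)\nonumber\\
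&\qquad\quad-w(12C_1C_4+24C_1B_4+10B_2C_3+4B_2^2/s)\Big),
\end{align}
where $e_0=C_1+G/2$, $e_1=wC_3-C_2-\e G/s$ and
$e_2=C_3-3wC_4+w^2C_5-(1+\e)nG/(2s^2)$.

In $v_H$ one has, for each lower index,
$\Pi^{\rm c}=\pi_0+x\pi_1+\dots$, $\Pi^{\rm n}=\pi_0+2x\pi_1+\dots$ and
$\Pi^{\rm a}=x\pi'+\dots$. The $x^2$ term of the sum of squares is
$2\pi_0\pi_2+5\pi_1^2+\pi'^2$, where $\pi_2$ is the $x^2$ coefficient of
$\Pi^{\rm n}+\Pi^{\rm c}$. It is integrated with Table~\ref{tabW} and
eq.~(\ref{gam}). The function $v_F$ factorizes into one- and two-loop
integrals.

The tetrahedra give, with the help of eq.~(\ref{scal}),
\begin{align}
v_T\to{}&-2T_{1111}-8W_1(12|11)
+w\big(32T_{2111}+24\e W_1(12|11)-8W_1(12|12)+3\e W_0(12|12)\big)\nonumber\\
&-2w^2\big(6T_{2111}-2T_{2211}-2T_{2121}+W_1(12|12)+2W_1(14|11)
+2W_1(23|11)\nonumber\\
&\qquad\quad+4W_1(13|12)+2W_1(22|12)+W_0(24|11)+W_0(13|22)\big)\nonumber\\
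&+2w^3\big(T_{2121}+4T_{3211}+2T_{4111}+2T_{2221}+2T_{3121}
+2W_1(14|12)+2W_1(23|12)\big)\nonumber\\
&-2w^4(T_{4121}+T_{2321}),\\
v_\triangle\to{}&4(\nu_{12}+\nu_{21}-\nu'_{11})
-4w(3\nu_{13}+\nu_{31}+2\nu_{22}-\nu'_{12})+4w^2(\nu_{14}+\nu_{32}),\\
v_\square\to{}&\int\Big(\frac{4B_1B_2}s+\frac{2B_1^2}{s^2}\Big)
-2X_{02}+4X_{21}-4X'_{01}+4X'_{11}
+w\int\frac{2nGF_{22}-4B_1B_3-2B_2^2}s\nonumber\\
&+2w\left(X_{03}+X_{21}-2X_{31}+X'_{11}-2X'_{21}+X'_{22}-2\xi_{23}\right)
+2w^2\xi_{24}.
\end{align}
Here $\xi_{ac}=2Y_{ac0}-X_{a-1,c-1}+X_{a-1,c}+X_{a,c-1}-X_{ac}$. The
functions $\nu$ and $\nu'$ arise from writing
$2k\cdot q'=k^2+1/\Delta(q')-s'-x$:
\begin{gather*}
\nu_{ac}=\int\frac{GF_{ac}}s+\Phi_{ca}-U_{a,c-1}+U_{ac},\\
\nu'_{ac}=\int\frac{D^aD'^c}u\Big(\frac{2nG(u)}u+\frac{nG(s)}s-\cT
+s'(\cT_1+\cT_2)\Big),\\
\nu'_{11}=(\tfrac23,\tfrac43-2\z_2-2\z_3,\tfrac{10}3-2\z_2+2\z_3+5\z_4),
\qquad \nu'_{12}=(2\z_2-2,\,8-2\z_2-10\z_3).
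\end{gather*}

Besides $c_3$, two terms contribute to $\Lambda_3$. Insert
eq.~(\ref{bare}) into eq.~(\ref{eft}). We denote by EFT the coefficient of
$h_0^4$ in $\ell/N$ without $c_3$. We denote by CT the coefficient of $h^4$
generated when eq.~(\ref{ct}) is inserted into the terms of order $h_0^2$
and $h_0^3$. The parts proportional to $N^2$ are
\begin{align*}
F:&\quad \frac{3w}{\e^2}-\frac{5(1+\e)w^2}{6\e^2},\\
{\rm EFT}:&\quad \frac{7w}{\e^2}-\frac{11(1+\e)w^2}{12\e^2}
+\frac{7w^2}{3\e}-\frac{(1+\e)w^3}{4\e}+\frac{w^2\hat c}{12},\\
{\rm CT}:&\quad -\frac{10w}{\e^2}+\frac{7(1+\e)w^2}{4\e^2}
-\frac{7w^2}{3\e}+\frac{(1+\e)w^3}{4\e}.
\end{align*}
All other contributions are collected in Table~\ref{tabC}.

{\small\renewcommand{\arraystretch}{1.25}
\newcommand{\row}[6]{$#1$&$#2$&$#3$&$#4$&$#5$&$#6$\\}
\begin{longtable}{c|c|c|c|c|c}
\caption{Contributions to $\Lambda_3$.}\label{tabC}\\
order&source&$\e^{-3}$&$\e^{-2}$&$\e^{-1}$&$\e^0$\\\hline\endfirsthead
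order&source&$\e^{-3}$&$\e^{-2}$&$\e^{-1}$&$\e^0$\\\hline\endhead
\row{1}{BB}{-\frac{41}6}{-\frac{27}2}{-\frac{35}2}
{-\frac{41}6-\frac{44}3\z_3}
\row{\ }{\tilde q}{-\frac{49}6}{\frac{23}2}{\frac{109}6-13\z_2}
{\frac{299}{12}+\frac{33}2\z_2+\frac{23}3\z_3}
\row{\ }{q}{-\frac{25}{12}}{-\frac{31}8}{-\frac{167}{24}-7\z_2}
{-\frac{2503}{192}-\frac{211}{24}\z_2+\frac{40}3\z_3}
\row{\ }{T}{-\frac43}{-4}{-\frac{28}3-4\z_3}
{-20+\frac{76}3\z_3+18\z_4-4{\cal B}}
\row{\ }{\triangle}{\frac83}{4}{\frac{20}3+8\z_2}{4+8\z_2+\frac{16}3\z_3}
\row{\ }{\square}{0}{2}{8-4\z_2}{23-18\z_2+16\z_3}
\row{\ }{\rm EFT}{\frac{63}4}{\frac{207}8}{\frac{185}{24}-2\z_2+4\z_3}
{\frac{181}{32}-3\z_2+2\z_3}
\row{\ }{\rm CT}{0}{-22}{-\frac{27}4+18\z_2}{\frac{29}8-12\z_2-18\z_3}
\hline
\row{w}{BB}{\ }{\frac{233}4}{\frac{377}4}{\frac{513}4+50\z_3}
\row{\ }{\tilde q}{\ }{\frac{241}{12}}{-\frac{499}{12}-4\z_2}
{-\frac{599}{12}+\frac{148}3\z_2+8\z_3}
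\row{\ }{q}{\ }{-2}{4}{\frac{15}2-9\z_2}
\row{\ }{T}{\ }{5}{13}{29+34\z_3}
\row{\ }{\triangle}{\ }{-8}{-30+8\z_2}{-14-8\z_2-4\z_3}
\row{\ }{\square}{\ }{-2}{-3}{-7+6\z_3}
\row{\ }{\rm EFT}{\ }{-4}{-2-4\z_2}{-29+10\z_2+4\z_3}
\row{\ }{\rm CT}{\ }{-\frac{202}3}{-\frac{104}3}
{-\frac{271}3-\frac{88}3\z_2}
\hline
\row{w^2}{BB}{\ }{-\frac{307}{12}}{-\frac{2239}{24}}{-\frac{71}6-122\z_3}
\row{\ }{\tilde q}{\ }{-\frac{53}{60}}{\frac{203}{60}}
{\frac{797}{18}-\frac{63}4\z_2}
\row{\ }{q}{\ }{-\frac12}{-\frac54}{-\frac{79}{24}-\frac{25}{12}\z_2}
\row{\ }{T}{\ }{-\frac12}{-\frac73}{-\frac{47}6-18\z_3}
\row{\ }{\triangle}{\ }{\frac23}{4}{\frac{52}3-\frac43\z_2-8\z_3}
\row{\ }{\square}{\ }{\frac13}{\frac23}{\frac23-\frac23\z_2+\frac34\z_3}
\row{\ }{\rm CT}{\ }{\frac{397}{15}}{\frac{3553}{40}}
{\frac{6653}{90}+\frac{323}{30}\z_2}
\hline
\row{w^3}{BB}{\ }{\frac{73}{12}}{\frac{619}{24}}{-\frac{3821}{72}+88\z_3}
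\row{\ }{\tilde q}{\ }{-\frac1{20}}{-\frac1{10}}
{-\frac{2921}{480}+\frac{227}{60}\z_2}
\row{\ }{T}{\ }{0}{0}{\frac5{12}+\frac{23}8\z_3}
\row{\ }{\rm CT}{\ }{-\frac{181}{30}}{-\frac{3083}{120}}
{-\frac{14057}{360}-\frac{23}{15}\z_2}
\hline
\row{w^4}{BB}{\ }{-\frac{23}{40}}{-\frac{61}{24}}{\frac{3973}{180}-23\z_3}
\row{\ }{T}{\ }{0}{0}{-\frac7{288}-\frac7{64}\z_3}
\row{\ }{\rm CT}{\ }{\frac{23}{40}}{\frac{61}{24}}{\frac{1169}{240}}
\hline
\row{N}{H}{\frac76}{-\frac83}{-\frac{13}3}{\frac{187}3-\frac{146}3\z_3}
\row{\ }{\psi}{\frac56}{-\frac83}{-\frac{29}3+\z_2}
{-\frac{74}3+12\z_2+\frac53\z_3}
\row{\ }{\rm EFT}{-2}{\frac{34}3}{\frac{53}4-7\z_2}
{\frac{241}{16}-\frac{21}2\z_2+7\z_3}
\row{\ }{\rm CT}{0}{-6}{\frac34+6\z_2}{\frac{39}8-6\z_3}
\hline
\row{Nw}{F}{\ }{18}{2}{8+10\z_2}
\row{\ }{H}{\ }{-\frac94}{17}{74+\frac{35}2\z_3}
\row{\ }{\psi}{\ }{1}{\frac{17}2}{\frac{31}2+4\z_2}
\row{\ }{\rm EFT}{\ }{\frac{143}4}{\frac{23}2}{\frac{175}9+\frac13\z_2}
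\row{\ }{\rm CT}{\ }{-\frac{105}2}{-39}{-53-10\z_2}
\hline
\row{Nw^2}{F}{\ }{-7}{-\frac{35}2}{-10-3\z_2}
\row{\ }{H}{\ }{-\frac98}{-\frac16}{-\frac{2659}{72}+\frac{287}{32}\z_3}
\row{\ }{\psi}{\ }{-\frac58}{-\frac98}{-\frac{29}8-\frac52\z_2}
\row{\ }{\rm EFT}{\ }{-\frac{25}4}{-\frac{223}{12}}
{-\frac{245}{32}-\frac34\z_2}
\row{\ }{\rm CT}{\ }{15}{\frac{299}8}{\frac{155}4+\frac72\z_2}
\hline
\row{Nw^3}{F}{\ }{1}{3}{\frac{11}3}
\row{\ }{H}{\ }{\frac14}{-\frac38}{-\frac{29}{48}}
\row{\ }{\rm EFT}{\ }{\frac12}{\frac74}{\frac{37}{48}}
\row{\ }{\rm CT}{\ }{-\frac74}{-\frac{35}8}{-\frac{163}{24}}
\hline
\row{Nw^4}{H}{\ }{\ }{\frac1{12}}{\frac{983}{1152}-\frac{105}{256}\z_3}
\row{\ }{\rm EFT}{\ }{\ }{\frac1{24}}{\frac{11}{72}}
\row{\ }{\rm CT}{\ }{\ }{-\frac18}{-\frac5{24}}
\end{longtable}}

The poles cancel in every block of the table. At one and two loops, where
the thresholds are known~\cite{at2eft}, the same formulae give
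\begin{equation}
\Lambda_1=w-\frac{w^2}{12},\qquad
\Lambda_2=\frac14+2\z_2-7w+\frac{25}8w^2-\frac{w^3}4-\frac{Nw}3\Lambda_1 .
\end{equation}
Summing the finite parts gives the three-loop result,
\begin{equation}
\boxed{\begin{aligned}
\Lambda_3={}&\tfrac{1365}{64}-\tfrac{415}{24}\z_2+37\z_3+18\z_4-4{\cal B}
+N\left(\tfrac{2765}{48}+\tfrac32\z_2-46\z_3\right)\\
&+w\left[-\tfrac{51}2+13\z_2+98\z_3
+N\left(\tfrac{1151}{18}+\tfrac{13}3\z_2+\tfrac{35}2\z_3\right)\right]\\
&+w^2\left[\tfrac{13589}{120}-\tfrac{136}{15}\z_2-\tfrac{589}4\z_3
-N\left(\tfrac{5605}{288}+\tfrac{11}4\z_2-\tfrac{287}{32}\z_3\right)\right]\\
&+w^3\left[-\tfrac{46937}{480}+\tfrac94\z_2+\tfrac{727}8\z_3
-\tfrac{71}{24}N+\tfrac1{12}N^2\right]\\
&+w^4\left[\tfrac{4307}{160}-\tfrac{1479}{64}\z_3
+N\left(\tfrac{919}{1152}-\tfrac{105}{256}\z_3\right)
-\tfrac1{144}N^2\right].
\end{aligned}}
\label{main}
\end{equation}
For $N=3$ the correction to the coupling in eq.~(\ref{mass}) is therefore
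\begin{equation}
\Delta\lambda^{(3)}=\frac{3h_t^8}{(16\pi^2)^3}
\left(78.22+390.01\,w-118.29\,w^2+7.028\,w^3-0.0084\,w^4\right).
\label{num}
\end{equation}
Renormalizing $g_0$ in eq.~(\ref{bare}) with eqs.~(\ref{beta}) and
(\ref{ct}) also gives a finite result,
\begin{equation}
\ln\frac gh=-h\Big(\frac34+\frac{Nw}6\Big)
+h^2\Big[\frac{33}{32}-\z_2-2\z_2w
+N\Big(\frac{27}8-3\z_2+\frac{7w-w^2}6\Big)+\frac{N^2w^2}{72}\Big].
\label{yuk}
\end{equation}
If $y_t$ is used in place of $h_t$ at all orders, the polynomial in
eq.~(\ref{num}) becomes
\begin{equation}
86.19+392.41\,w-122.50\,w^2+11.375\,w^3-0.404\,w^4 .\label{numSM}
\end{equation}

To indicate the size of the correction we take large $\tan\beta$,
$h_t=0.8$, $v_2=174$~GeV and $m_h=125$~GeV. We use
$\Delta m_h=2v_2^2\Delta\lambda/m_h$, which ignores the running below
$M_S$. The Yukawa thresholds then shift $m_h$ as follows:
\begin{center}
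\begin{tabular}{l|rrrr}
$|X_t|/M_S$&$0$&$\sqrt2$&$2$&$\sqrt6$\\\hline
two loops [MeV]&$54$&$-50$&$-17$&$31$\\
three loops [MeV]&$5$&$27$&$12$&$-21$
\end{tabular}
\end{center}
The three-loop shift stays below about 30~MeV between no mixing and maximal
mixing, and it changes sign in this range. Without mixing it is a tenth of
the two-loop threshold. At the other three points it exceeds half of it in
magnitude, because the terms of $\Lambda_2$ largely cancel.

Earlier results provide a check of the calculation. The rows EFT and CT
contain only published renormalization group functions and diagrams with at
most two loops. The three-loop diagrams have to cancel their poles
separately for each power of $N$ and $w$. In particular, they reproduce the
three-loop coefficient $N(13/2-12\z_3)-195N^2/8$ of Chetyrkin and
Zoller~\cite{CZ}. This check does not cover the finite parts of the
integrals. Many of those are overdetermined by eqs.~(\ref{ode}),
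(\ref{scal}) and (\ref{FP}), and the values agree wherever we have used two
routes. The calculation was done by hand and has not been repeated with
computer algebra.

The result also bears on the resummation of Ref.~\cite{xt}. There the
highest powers of $X_t$ in the QCD corrections are obtained by trading MSSM
for SM couplings in lower orders. In the pure Yukawa sector, genuine
three-loop diagrams contribute to the highest power, $X_t^8$.
Equations (\ref{num}) and (\ref{numSM}) show that they supply only 2\% of
its coefficient, owing to a cancellation among the three colour structures
at $N=3$. For the terms up to $X_t^4$ the situation is reversed, and the
genuine three-loop contribution supplies more than 90\% of each
coefficient.

To summarize, the $\cO(\alpha_t^3)$ threshold correction to the CP-even
Higgs masses has been obtained analytically for degenerate heavy stops,
light higgsinos and arbitrary stop mixing. In this limit it replaces an
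estimate of missing higher orders by a calculated term, which shifts $m_h$
by a few tens of MeV at most up to maximal mixing. Unequal soft masses,
$|\mu|\sim M_S$ and the $\cO(\alpha_t^2\alpha_s)$ terms remain to be
treated.

\begin{thebibliography}{99}\small
\bibitem{review} P.~Slavich, S.~Heinemeyer (eds.) et al., arXiv:2012.15629.
\bibitem{oneloop} Y.~Okada, M.~Yamaguchi and T.~Yanagida, Prog.\ Theor.\
Phys.\ 85 (1991) 1; J.~Ellis, G.~Ridolfi and F.~Zwirner, Phys.\ Lett.\ B257
(1991) 83; H.~Haber and R.~Hempfling, Phys.\ Rev.\ Lett.\ 66 (1991) 1815.
\bibitem{HHW} S.~Heinemeyer, W.~Hollik and G.~Weiglein, hep-ph/9806250;
Phys.\ Rev.\ D58 (1998) 091701.
\bibitem{at2} R.~Hempfling and A.~Hoang, Phys.\ Lett.\ B331 (1994) 99;
J.R.~Espinosa and R.-J.~Zhang, Nucl.\ Phys.\ B586 (2000) 3; A.~Brignole,
G.~Degrassi, P.~Slavich and F.~Zwirner, hep-ph/0112177.
\bibitem{at2eft} J.~Pardo Vega and G.~Villadoro, arXiv:1504.05200;
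E.~Bagnaschi, J.~Pardo Vega and P.~Slavich, arXiv:1703.08166.
\bibitem{atas2} R.~Harlander, P.~Kant, L.~Mihaila and M.~Steinhauser,
arXiv:0803.0672 and arXiv:1005.5709; A.R.~Fazio and E.A.~Reyes~R.,
arXiv:1901.03651.
\bibitem{n3ll} R.~Harlander, J.~Klappert, A.~Ochoa Franco and A.~Voigt,
arXiv:1807.03509; R.~Harlander, J.~Klappert and A.~Voigt, arXiv:1910.03595.
\bibitem{logs} S.P.~Martin, hep-ph/0701051; P.~Draper, G.~Lee and
C.~Wagner, arXiv:1312.5743.
\bibitem{xt} T.~Kwasnitza, D.~St\"ockinger and A.~Voigt, arXiv:2003.04639;
T.~Kwasnitza and D.~St\"ockinger, arXiv:2103.08616.
\bibitem{martin} S.P.~Martin, arXiv:1709.02397 and arXiv:2311.09372; see
also arXiv:2608.04182.
\bibitem{CZ} K.G.~Chetyrkin and M.F.~Zoller, arXiv:1205.2892.
\bibitem{MR} S.P.~Martin and D.G.~Robertson, arXiv:1407.4336.
\bibitem{CKS} K.G.~Chetyrkin, B.A.~Kniehl and M.~Steinhauser, Nucl.\ Phys.\
B510 (1998) 61.
\bibitem{MV} S.P.~Martin and M.T.~Vaughn, Phys.\ Rev.\ D50 (1994) 2282.
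\bibitem{broad} D.J.~Broadhurst, Z.\ Phys.\ C54 (1992) 599 and
hep-th/9803091. There $T_{1111}$, $U_{11}$, $X_{11}$ and ${\cal B}$ are
called $V_{4N}$, $V_{2A}$, $V_{2N}$ and $B_4$.
\bibitem{ibp} K.G.~Chetyrkin and F.V.~Tkachov, Nucl.\ Phys.\ B192 (1981)
159.
\end{thebibliography}

\end{document}
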